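\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\NN{\mathfrak N}
\def\GN{\mathfrak{GN}}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\Cc{\mathcal C}
\def\F{\mathcal F}
\def\Gc{\mathcal G}
\def\H{\mathcal H}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\P{\mathcal P}
\def\Q{\mathcal Q}
\def\R{\mathcal R}
\def\Sc{\mathcal S}
\def\T{\mathcal T}
\def\Z{\mathcal Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\def\tensor{\mathbin{\bar\otimes}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{On Tensor Products of Completely Singular\\ von Neumann Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
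\maketitle

\begin{abstract}
Let $\N_i$ be a completely singular von Neumann subalgebra of $\M_i$, $i=1,2$. Fang asked whether $\N_1\tensor\N_2$ is completely singular in $\M_1\tensor\M_2$. We prove that the answer is yes if $\M_1$ and $\M_2$ have separable preduals, and that it is no in general, even for $\N_2=\M_2=L^\infty[0,1]$. The positive answer follows from an exact formula for the algebra generated by the normalizing groupoid of $\N_1\tensor\N_2$, valid for any two separable inclusions such that $\N_1'\cap\M_1\subseteq\N_1$. Under this hypothesis we determine when that algebra is the tensor product of the algebras generated by the two normalizing groupoids, and for which $\N_1\subseteq\M_1$ this is so for all $\N_2\subseteq\M_2$. These two questions were raised by Fang, Smith and White.
\end{abstract}

\section{Introduction}

Let $\N\subseteq\M$ be von Neumann algebras with the same identity. One calls $\N$ \emph{singular} in $\M$ if it contains every unitary operator of $\M$ that normalizes it. Following Fang~\cite{Fa}, $\N$ is \emph{completely singular} in $\M$ if the inclusion remains singular after both algebras are tensored with $\B(\K)$, for any Hilbert space $\K$. Singular MASAs, singular subfactors of type ${\rm II}_1$ factors and maximal injective subalgebras have this property~\cite{Fa}. Sinclair, Smith, White and Wiggins~\cite{SSWW} showed that a tensor product of singular MASAs of type ${\rm II}_1$ factors is singular, and Fang asked whether complete singularity always passes to tensor products. He proved that it does if the algebras are separable (that is, have separable preduals) and either one subalgebra is a factor or one inclusion is trivial (\cite{Fa}, Theorems 4.3 and 4.4).

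Later work put the question in a wider setting. Let $\Gc(\N)$ be the von Neumann algebra generated by the normalizing groupoid of $\N$ in $\M$. Complete singularity means that $\Gc(\N)=\N$, so one may ask when
\begin{equation}\label{formula}
\Gc(\N_1\tensor\N_2)=\Gc(\N_1)\tensor\Gc(\N_2).
\end{equation}
Chifan~\cite{Ch} obtained (\ref{formula}) for MASAs of type ${\rm II}_1$ factors. Fang, Smith, White and Wiggins~\cite{FSWW} obtained it when both $\M_i$ are finite and separable and $\N_i'\cap\M_i\subseteq\N_i$ for $i=1,2$. Their theorem enters the recent solution by Cui and Ma~\cite{CM} of Popa's problem on tensor products of maximal injective subalgebras of separable type ${\rm II}_1$ factors. For infinite algebras the strongest results known to us are those of Fang, Smith and White~\cite{FSW}. They prove (\ref{formula}) when $\N_1'\cap\M_1$ is atomic and equals the center of $\N_1$, and when $\N_1$ is a generator MASA of a free group factor. They ask (\cite{FSW}, Question 1.1) which pairs of inclusions satisfy (\ref{formula}), and which inclusions satisfy it with every partner.

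The formula can fail even for MASAs. Throughout the paper we write
\[
\A=L^\infty[0,1]\subseteq\B_0=\B(L^2[0,1]).
\]
As observed in~\cite{FSW}, the MASA $\mathbb C\oplus\A$ of $\B(\mathbb C\oplus L^2[0,1])$ is not regular, while its tensor product with $\A\subseteq\B_0$ is diffuse and hence regular. We will show that, when $\N_1'\cap\M_1\subseteq\N_1$, the inclusion $\A\subseteq\B_0$ is responsible for every failure of (\ref{formula}). Call a separable inclusion $\N\subseteq\M$ \emph{tame} if there is no non-zero central projection $E$ of $\N$ for which one has an isomorphism of inclusions
\begin{equation}\label{split}
\big(\N E\tensor\B(l^2)\subseteq E\M E\tensor\B(l^2)\big)\cong\big(\N_0\tensor\A\subseteq\M_0\tensor\B_0\big)
\end{equation}
with some $\N_0\subseteq\M_0$. An inclusion is tame if it is completely singular, or has a normal conditional expectation, or if $\N$ has atomic center. Our results include the following.
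\begin{enumerate}
\item Let $\N_1\subseteq\M_1$ be separable with $\N_1'\cap\M_1\subseteq\N_1$. Then (\ref{formula}) holds for every separable $\N_2\subseteq\M_2$ if and only if $\N_1\subseteq\M_1$ is tame (Corollary~\ref{universal}). For separable algebras this contains all the cases of (\ref{formula}) quoted above.
\item Finite and countable tensor products of separable completely singular inclusions are completely singular (Corollaries~\ref{cs} and~\ref{infinite}).
\item There is a completely singular subfactor $\N$ of a nonseparable factor $\M$ such that $\N\tensor\A$ is not singular in $\M\tensor\A$ (Theorem~\ref{counter}).
\end{enumerate}
The first two statements come from Theorem~\ref{main}, which computes $\Gc(\N_1\tensor\N_2)$ whether or not (\ref{formula}) holds.

In section 2 we pass from normalizers to automorphisms of $\N'$ fixing $\M'$. This device, and its use together with relative commutants in a tensor product, are taken from~\cite{Fa,FSW}. The difficulty left open there is that an automorphism of $\N_1'\tensor\N_2'$ may mix two diffuse centers. In section 3 we overcome it by a measurable matching lemma, which we apply to a version of Takesaki's equivalence relation~\cite{Ta1}. Section 4 contains the tensor product theorems and section 5 the counterexample. The factor $\M$ in the counterexample is not countably decomposable, and we do not know the answer to Fang's question for nonseparable, countably decomposable algebras.

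\section{On normalizing groupoids and tame inclusions}

\subsection{The normalizing groupoid and automorphisms of $\N'$}

In this subsection $\M$ acts on an arbitrary Hilbert space $\H$. Let $\NN_\M(\N)$ be the group of unitary operators in $\M$ that normalize $\N$, and let
\[
\T=\{A\in\M:\ A\N A^*\subseteq\N,\ A^*\N A\subseteq\N\}.
\]
The normalizing groupoid $\GN_\M(\N)$ is the set of partial isometries in $\T$, and $\Gc(\N)=\Gc_\M(\N)=\GN_\M(\N)''$. The set $\T$ contains $\N$ and is closed under products and adjoints. By polar decomposition it lies in $\Gc(\N)$ (\cite{Fa}, Lemma 2.11), so its span is weakly dense in $\Gc(\N)$. If $E\in\N$ is a projection, the corresponding set for $E\N E\subseteq E\M E$ is $E\T E$. Hence
\begin{equation}\label{corner}
\Gc_{E\M E}(E\N E)=E\,\Gc_\M(\N)\,E.
\end{equation}

For von Neumann algebras $\P\subseteq\Q$, let $\Aut(\Q/\P)$ be the group of automorphisms of $\Q$ fixing $\P$ pointwise, and let $\Fix(\Q/\P)$ be its fixed point algebra. A \emph{partial automorphism} of $\Q$ over $\P$ is an isomorphism $\alpha:\Q E\to\Q F$, where $E,F$ are central projections of $\Q$, such that $\alpha(XE)=XF$ for all $X\in\P$. The next proof adapts the Dye-type argument of Lemma 2.2 of~\cite{Fa}.

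\begin{Lemma}\label{partial}
If $\alpha:\Q E\to\Q F$ is a partial automorphism over $\P$, then $\alpha(YE)=YF$ for all $Y\in\Fix(\Q/\P)$.
\end{Lemma}
\begin{proof}
The restriction of $\alpha$ to a central summand is again a partial automorphism. By a maximality argument it is therefore enough to find, when $E\neq0$, a non-zero central $E_0\leq E$ with $\alpha(YE_0)=Y\alpha(E_0)$. This equation holds whenever $\alpha|_{\Q E_0}$ extends to an element of $\Aut(\Q/\P)$.

If $E=F$, take $E_0=E$ and extend by the identity. Otherwise take $E_0=E(I-F)$ or, if this is zero, $E_0=\alpha^{-1}(F-E)$. Then $E_0\neq0$ is orthogonal to $F_0=\alpha(E_0)$. We extend by $\alpha^{-1}$ on $\Q F_0$ and by the identity on $\Q(I-E_0-F_0)$.
\end{proof}

The following proposition is Theorem 3.1 of~\cite{Fa} together with its extension in section 3 of~\cite{FSW}. We include a proof because section 5 needs it without the countability assumptions made there.

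\begin{Proposition}\label{galois}
We have $\Gc(\N)'=\Fix(\N'/\M')$. Moreover, the following conditions are equivalent.
\begin{enumerate}
\item $\N$ is completely singular in $\M$;
\item $\Gc(\N)=\N$;
\item $\Aut(\N'/\M')$ is trivial.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\theta\in\Aut(\N'/\M')$. Two faithful normal representations of $\N'$ become unitarily equivalent when both are multiplied by a large enough cardinal. So there are $\K$ and a unitary operator $U$ on $\H\otimes\K$ with
\[
U(Y\otimes I)U^*=\theta(Y)\otimes I,\qquad Y\in\N'.
\]
Taking commutants, we see that $U$ belongs to $\M\tensor\B(\K)$ and normalizes $\N\tensor\B(\K)$. Conversely, every such normalizer defines a $\theta\in\Aut(\N'/\M')$ by this equation, and $U\in\N\tensor\B(\K)$ exactly when $\theta=id$. Thus 1 and 3 are equivalent. The matrix entries of $U$ lie in $\T$, so $\theta$ fixes $\Gc(\N)'$. This gives $\Gc(\N)'\subseteq\Fix(\N'/\M')$.

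Now let $V\in\GN_\M(\N)$, $E=V^*V$, $F=VV^*$, and let $\bar E,\bar F$ be the central supports of $E,F$ in $\N$. Since $V$ carries $E\N E$ onto $F\N F$, it carries $\N'E\cong\N'\bar E$ onto $\N'F\cong\N'\bar F$. We obtain an isomorphism $\alpha:\N'\bar E\to\N'\bar F$ determined by $VYV^*=\alpha(Y\bar E)F$. As $V\in\M$, it is a partial automorphism over $\M'$. For $Y\in\Fix(\N'/\M')$, Lemma~\ref{partial} gives $VYV^*=YF$, and so $VY=YV$. This proves the first assertion, and with it the equivalence of 2 and 3.
\end{proof}

Since $\A$ is regular in $\B_0$, the algebra $\Gc_{\M\tensor\B_0}(\N\tensor\A)$ contains $\Gc(\N)\tensor\B_0$. Hence there is a unique von Neumann algebra $\Sc(\N)$, with $\Gc(\N)\subseteq\Sc(\N)\subseteq\M$, such that
\begin{equation}\label{defS}
\Gc_{\M\tensor\B_0}(\N\tensor\A)=\Sc(\N)\tensor\B_0.
\end{equation}
Applying (\ref{corner}) to $E\otimes I$, we see that (\ref{corner}) also holds with $\Sc$ in place of $\Gc$. By Proposition~\ref{galois},
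\begin{equation}\label{Sfix}
\Sc(\N)'\otimes I=\Fix(\N'\tensor\A\,/\,\M'\otimes I).
\end{equation}

\subsection{Completely singular subalgebras are tame}

From here to the end of section 4, all Hilbert spaces are separable. We will use the fact that an isomorphism between von Neumann algebras with properly infinite commutants is then spatial (\cite{Ta2}, V.3). A \emph{nonsingular isomorphism} is a Borel bijection between Borel subsets of standard measure spaces which preserves null sets in both directions. Lebesgue measure on $[0,1]$ is denoted by $\lambda$. In a central decomposition we use the same letter for a Borel set and the corresponding central projection.

Let $\P\subseteq\Q$. A central projection $E$ of $\Q$ is called \emph{absorbing} if it is zero or if, for some $\Q_0$, there is an isomorphism of $\Q E$ onto $\Q_0\tensor\A$ that maps $\P E$ into $\Q_0\otimes I$. Since $\A\tensor\A\cong\A$, there is then an isomorphism
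\begin{equation}\label{absorb}
\theta:\Q E\tensor\A\to\Q E\quad\text{with}\quad\theta(XE\otimes I)=XE,\quad X\in\P.
\end{equation}

\begin{Lemma}\label{largest}
There is a central projection $C$ of $\Q$ such that a central projection $E$ is absorbing if and only if $E\leq C$.
\end{Lemma}
\begin{proof}
An orthogonal sum of absorbing projections is absorbing, as one sees by taking the direct sum of the algebras $\Q_0$. So it suffices to show that central subprojections of absorbing projections are absorbing. We may suppose that $\Q=\Q_0\tensor\A$ and $\P\subseteq\Q_0\otimes I$.

Decompose $\Q_0$ over its center $L^\infty(\Omega,\mu)$. A central projection of $\Q$ is given by a Borel set $E\subseteq\Omega\times[0,1]$. Let $E_x$ be its sections and $F=\{x:\lambda(E_x)>0\}$. The map
\[
(x,t)\mapsto\Big(x,\ \frac{\lambda(E_x\cap[0,t])}{\lambda(E_x)}\Big)
\]
is injective on the conull Borel subset of $E$ where $t$ is a density point of $E_x$. It carries $(\mu\times\lambda)|_E$ to $\lambda(E_x)\,d\mu(x)\,d\lambda$. So it is a nonsingular isomorphism between conull subsets of $E$ and $F\times[0,1]$. As it preserves $x$, this change of variables gives an isomorphism $\Q E\to\Q_0F\tensor\A$ that sends $(Y\otimes I)E$ to $YF\otimes I$ for all $Y\in\Q_0$.
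\end{proof}

For an inclusion $\N\subseteq\M$, let $C_\N$ be the projection given by Lemma~\ref{largest} for $\M'\subseteq\N'$, and put $D_\N=I-C_\N$. Both lie in the center of $\N$. Part 1 of the next lemma shows that they do not depend on the representation of $\M$.

\begin{Lemma}\label{Cprop}
\begin{enumerate}
\item A non-zero central projection $E$ of $\N$ satisfies $(\ref{split})$ if and only if $E\leq C_\N$. In particular, $\N\subseteq\M$ is tame if and only if $C_\N=0$, and $\N D_\N\subseteq D_\N\M D_\N$ is always tame.
\item $C_\N$ commutes with $\Gc(\N)$.
\item If $C_\N=I$, then $\Sc(\N)=\Gc(\N)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Given (\ref{split}), the copy of the type I factor $\B_0$ splits $E\H\otimes l^2$ as $\H_0\otimes L^2[0,1]$, with $\M_0$ acting on $\H_0$. Taking commutants gives $\N'E\otimes I=\N_0'\tensor\A$ and $\M'E\otimes I=\M_0'\otimes I$, so $E$ is absorbing. Conversely, let $E$ be absorbing and represent $\Q_0$ with properly infinite commutant. The isomorphism from $\N'E\otimes I_{l^2}$ onto $\Q_0\tensor\A$ is spatial, and taking commutants gives (\ref{split}).

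2. The group $\Aut(\N'/\M')$ permutes the absorbing projections, so it fixes the largest one. Now apply Proposition~\ref{galois}.

3. Identify $\M'\subseteq\N'$ with $\P_0\otimes I\subseteq\Q_0\tensor\A$. The algebra $\Fix(\N'/\M')$ is fixed pointwise by $id\otimes\Aut(\A)$, so it has the form $\F\otimes I$. Since $\A\tensor\A\cong\A$,
\[
\Fix(\Q_0\tensor\A\tensor\A\,/\,\P_0\otimes I\otimes I)=\F\otimes I\otimes I.
\]
By (\ref{Sfix}) and Proposition~\ref{galois}, $\Sc(\N)'=\Gc(\N)'$.
\end{proof}

\begin{Proposition}\label{examples}
The inclusion $\N\subseteq\M$ is tame in each of the following cases.
\begin{enumerate}
\item $\N$ is completely singular in $\M$;
\item there is a normal conditional expectation of $\M$ onto $\N$ (for instance, $\M$ is finite);
\item the center of $\N$ is atomic.
\end{enumerate}
\end{Proposition}
\begin{proof}
Suppose that (\ref{split}) holds with $E\neq0$. In case 1 the left-hand inclusion is singular, because a normalizing unitary operator can be extended by $(I-E)\otimes I$. The right-hand inclusion is not singular. In case 3 we get a contradiction because $\N_0\tensor\A$ has diffuse center.

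In case 2 we obtain a normal conditional expectation $\Phi$ of $\M_0\tensor\B_0$ onto $\N_0\tensor\A$. Let $P\in\B_0$ be the projection onto the span of a unit vector $\xi$, and let $E_1,\dots,E_n\in\A$ be the projections given by a partition of $[0,1]$ into $n$ equal intervals. Each $I\otimes E_k$ is central in the range of $\Phi$, so
\[
\|\Phi(I\otimes P)\|=\Big\|\Phi\Big(I\otimes\sum_kE_kPE_k\Big)\Big\|\leq\max_k\|E_k\xi\|^2.
\]
The right-hand side tends to $0$ as $n\to\infty$. By normality $\Phi(I)=0$, which is absurd.
\end{proof}

\section{A characterization of tameness}

\subsection{Couplings}

We recall the following from direct integral theory (\cite{Ta2}, IV.8, together with the spatiality quoted above). Let $\Q_j=\int^\oplus_{\Omega_j}\Q_j(x)\,d\mu_j(x)$, $j=1,2$, be central decompositions on $L^2(\Omega_j,\mu_j;l^2)$ of algebras with properly infinite commutants. Every isomorphism $\theta:\Q_1\to\Q_2$ has the form
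\begin{equation}\label{field}
\theta(Y)(Tx)=u(x)Y(x)u(x)^*\quad\text{for almost all }x,
\end{equation}
where $T$ is a nonsingular isomorphism between conull sets and $u$ is a Borel field of unitary operators with $u(x)\Q_1(x)u(x)^*=\Q_2(Tx)$. Conversely, every such pair $(T,u)$ defines an isomorphism. We call $T$ the \emph{point map} of $\theta$. It is determined almost everywhere by the restriction of $\theta$ to the center.

Fix $\N\subseteq\M$, and put $\P=\M'$, $\Q=\N'$. Let $\Q$ act on $\H\otimes l^2$, and write its central decomposition as $\int_\Omega^\oplus\Q(x)\,d\mu(x)$ on $L^2(\Omega,\mu;l^2)$, where $(\Omega,\mu)$ is a standard probability space. Choose a sequence $X_n$ generating $\P$ and Borel fields $X_n(x)$ representing it. An \emph{arrow} from $x$ to $y$ is a unitary operator $u$ on $l^2$ such that
\[
u\Q(x)u^*=\Q(y),\qquad uX_n(x)u^*=X_n(y)\quad\text{for all }n.
\]
After discarding a null set, we have self-adjoint Borel fields $Y_n(x)$ and $Y_n'(x)$ generating $\Q(x)$ and $\Q(x)'$ for every $x$. The first condition says that $uY_m(x)u^*$ commutes with $Y_n'(y)$ and $uY_m'(x)u^*$ commutes with $Y_n(y)$ for all $m,n$. So the triples $(x,y,u)$ with $u$ an arrow from $x$ to $y$ form a Borel set, and
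\[
R=\{(x,y):\ \text{there is an arrow from $x$ to $y$}\}
\]
is an analytic equivalence relation. In particular $R$ is universally measurable. For MASAs this relation was introduced by Takesaki~\cite{Ta1}. For its connection with the normalizer of a MASA, see Hahn~\cite{Ha} and Brothier~\cite{Br}.

By a \emph{coupling} we mean a finite Borel measure on $\Omega\times\Omega$ which is concentrated on (a Borel subset of) $R$ and whose two marginals are absolutely continuous with respect to $\mu$.

\begin{Theorem}\label{char}
For a separable inclusion $\N\subseteq\M$, the following conditions are equivalent.
\begin{enumerate}
\item $\N\subseteq\M$ is tame;
\item every coupling is concentrated on the union of the graphs of countably many nonsingular isomorphisms between Borel subsets of $(\Omega,\mu)$.
\end{enumerate}
\end{Theorem}

The proof occupies the rest of this section. We first relate $R$ to isomorphisms.

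\begin{Lemma}\label{lift}
For $j=1,2$, let $(\Sigma_j,\nu_j)$ be a standard probability space and $E_j\subseteq\Omega\times\Sigma_j$ a Borel set. Let $T:E_1\to E_2$ be a nonsingular isomorphism, and let $g(x,s)$ be the $\Omega$-coordinate of $T(x,s)$. The following conditions are equivalent.
\begin{enumerate}
\item $T$ is the point map of an isomorphism
\[
\theta:(\Q\tensor L^\infty(\Sigma_1))E_1\to(\Q\tensor L^\infty(\Sigma_2))E_2
\]
such that $\theta((X\otimes I)E_1)=(X\otimes I)E_2$ for all $X\in\P$;
\item $(x,g(x,s))\in R$ for almost all $(x,s)\in E_1$.
\end{enumerate}
In this case the image of $(\mu\times\nu_1)|_{E_1}$ under $(x,s)\mapsto(x,g(x,s))$ is a coupling.
\end{Lemma}
\begin{proof}
The fiber of $\Q\tensor L^\infty(\Sigma_j)$ at $(x,s)$ is $\Q(x)$, and that of $X_n\otimes I$ is $X_n(x)$. Given 1, equation (\ref{field}) for these operators shows that $u(x,s)$ is an arrow from $x$ to $g(x,s)$ almost everywhere. Given 2, the Jankov--von Neumann selection theorem (\cite{Ke}, 18.1) provides a measurable choice of such arrows, which is Borel outside a null set. The isomorphism defined by (\ref{field}) satisfies the identity in 1 for each $X_n$, hence for all $X\in\P$. The last assertion follows from 2 and the nonsingularity of $T$.
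\end{proof}

\subsection{A matching lemma}

Let $(\Omega_1,\mu_1)$ and $(\Omega_2,\mu_2)$ be standard probability spaces. For a finite Borel measure $\eta$ on $\Omega_1\times\Omega_2$, denote the marginals by $p_1\eta$ and $p_2\eta$. Denote the conditional probability measures by $\eta_x$ (on $\Omega_2$) and $\eta^y$ (on $\Omega_1$). We call $\eta$ \emph{doubly diffuse} if $\eta_x$ is atomless for $p_1\eta$-almost all $x$ and $\eta^y$ is atomless for $p_2\eta$-almost all $y$. This property passes to any finite measure $f\eta$, whose conditional measures are the normalizations of $f(x,\cdot)\eta_x$ and $f(\cdot,y)\eta^y$. Norms of measures are total variation norms.

\begin{Lemma}\label{matching}
Let $\gamma\neq0$ be doubly diffuse, with $p_j\gamma\ll\mu_j$ for $j=1,2$, and suppose that $\gamma$ is concentrated on a Borel set $K$. Then $K$ contains the graph of a nonsingular isomorphism between subsets of positive measure of $(\Omega_1,\mu_1)$ and $(\Omega_2,\mu_2)$.
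\end{Lemma}

Related questions about graphs and doubly stochastic measures were studied by Sudakov~\cite{Su} and Losert~\cite{Lo}. We do not require the map to preserve measure, and this allows a proof by repeated random rounding with summable errors. We need two preliminary lemmas.

\begin{Lemma}\label{trim}
Suppose that a finite measure $\eta$ with $p_j\eta\ll\mu_j$, $j=1,2$, is concentrated on the graph of a Borel injection $\phi$ defined on a Borel subset of $\Omega_1$. Then $\eta$ is concentrated on the graph of a restriction of $\phi$ which is a nonsingular isomorphism.
\end{Lemma}
\begin{proof}
Let $f_j$ be a Borel density of $p_j\eta$ with respect to $\mu_j$. Let $E$ be the set of $x$ in the domain of $\phi$ with $f_1(x)>0$ and $f_2(\phi(x))>0$. Since $\phi$ carries $p_1\eta$ to $p_2\eta$, the set $E$ is conull for $p_1\eta$. Moreover $p_1\eta$ is equivalent to $\mu_1$ on $E$, and $p_2\eta$ is equivalent to $\mu_2$ on $\phi(E)$. So $\phi|_E$ is nonsingular.
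\end{proof}

\begin{Lemma}\label{round}
Let $\eta\neq0$ be a doubly diffuse measure on $[0,1]^2$, let $B_1,\dots,B_m$ be a Borel partition of $[0,1]$, and let $\epsilon>0$. There are a Borel partition $A_1,\dots,A_m$ of $[0,1]$ and a finite measure $\eta'\ll\eta$, concentrated on $\bigcup_jA_j\times B_j$, such that $p_1\eta'=p_1\eta$ and $\|p_2\eta'-p_2\eta\|<\epsilon$.
\end{Lemma}
\begin{proof}
We may suppose that $\eta$ is a probability measure. Put $w_j(x)=\eta_x(B_j)$, and divide $[0,1)$ into consecutive half-open intervals $J_1(x),\dots,J_m(x)$ of lengths $w_1(x),\dots,w_m(x)$. Let $\Delta_1,\dots,\Delta_n$ be a partition of $[0,1]$ into intervals of length $1/n$. For $t=(t_1,\dots,t_n)\in[0,1)^n$, the sets
\[
A_j^t=\bigcup_{k=1}^n\{x\in\Delta_k:\ t_k\in J_j(x)\},\qquad 1\leq j\leq m,
\]
form a partition of $[0,1]$, and $w_j>0$ on $A_j^t$. Define $h_t(x,y)=1/w_j(x)$ on $A_j^t\times B_j$, $1\leq j\leq m$, and $h_t=0$ elsewhere. Then $\int h_t(x,y)\,d\eta_x(y)=1$ for every $x$, so $p_1(h_t\eta)=p_1\eta$.

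We estimate the second marginal on average over $t$, with respect to Lebesgue measure. Fix $0<\delta<1$ and put $L=\bigcup_j\{w_j\geq\delta\}\times B_j$. Then
\[
\eta(L^c)=\int\sum_jw_j1_{\{w_j<\delta\}}\,d(p_1\eta)\leq m\delta.
\]
We have $\int h_t(x,y)\,dt\leq1$ everywhere. On $L$ this integral equals $1$, and $|h_t-1|\leq1/\delta$. For fixed $y$, the quantity
\[
Z_k(t,y)=\int_{\Delta_k}(h_t(x,y)-1)1_L(x,y)\,d\eta^y(x)
\]
depends on $t$ only through $t_k$, has mean zero, and satisfies $|Z_k|\leq\eta^y(\Delta_k)/\delta$. By independence,
\[
\int\Big|\sum_kZ_k(t,y)\Big|^2dt\leq\delta^{-2}\sum_k\eta^y(\Delta_k)^2\leq\delta^{-2}\max_k\eta^y(\Delta_k).
\]
The density of $p_2(h_t\eta)-p_2\eta$ with respect to $p_2\eta$ is $\int(h_t-1)\,d\eta^y$. Treating $L^c$ and $L$ separately, we get
\[
\int\|p_2(h_t\eta)-p_2\eta\|\,dt\leq2m\delta+\frac1\delta\int\max_k\eta^y(\Delta_k)^{1/2}\,d(p_2\eta)(y).
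\]
Almost every $\eta^y$ is atomless, so the last integral tends to $0$ as $n\to\infty$, by bounded convergence. Choose $\delta$ and then $n$ so that the right-hand side is less than $\epsilon$. For some $t$, the sets $A_j^t$ and the measure $\eta'=h_t\eta$ are as required.
\end{proof}

\begin{proof}[The proof of Lemma~\ref{matching}]
Regard $\Omega_1$ and $\Omega_2$ as Borel subsets of $[0,1]$. Choose a compact $K_0\subseteq K$ with $\gamma(K_0)>0$, and let $\eta_0$ be the normalized restriction of $\gamma$ to $K_0$. For $n\geq1$ we construct a compact set $K_n\subseteq K_{n-1}$ and a finite measure $\eta_n\ll\eta_{n-1}$ concentrated on $K_n$ such that
\begin{enumerate}
\item[(a)] $\|p_j\eta_n-p_j\eta_{n-1}\|<4^{-n}$ for $j=1,2$;
\item[(b)] all vertical sections of $K_n$ (if $n$ is odd) or all horizontal sections of $K_n$ (if $n$ is even) have diameter at most $1/n$.
\end{enumerate}
At each stage $\eta_{n-1}$ is doubly diffuse, and it is non-zero by (a). For odd $n$, apply Lemma~\ref{round} to $\eta_{n-1}$, with $\epsilon=4^{-n}/2$ and with intervals $B_j$ of length $1/n$. By inner regularity, $K_{n-1}\cap\bigcup_j(A_j\times B_j)$ has a compact subset $K_n$ with $\eta'(K_n^c)<4^{-n}/2$. Put $\eta_n=\eta'|_{K_n}$. For even $n$, exchange the coordinates.

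By (a), $p_j\eta_n$ converges in norm to a measure $\rho_j\ll\mu_j$ of mass at least $2/3$. Let $\eta$ be a weak$^*$ limit of a subsequence of $\eta_n$ on $[0,1]^2$. Then $p_j\eta=\rho_j$, and $\eta$ is concentrated on the compact set $\bigcap_nK_n$. By (b), every vertical and every horizontal section of this set has at most one point. So it is the graph of a homeomorphism between compact sets. Lemma~\ref{trim} gives the required map, whose domain has positive measure because $\eta\neq0$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{char}]
``$1\Rightarrow2$''. Let $\gamma$ be a coupling, concentrated on a Borel set $R_0\subseteq R$. The set $L=\{(x,y):\gamma^y(\{x\})>0\}$ is Borel and has countable horizontal sections. We claim that $\gamma$ is concentrated on $L$.

Suppose that $\eta=\gamma|_{L^c}$ is non-zero. Almost every $\eta^y$ is atomless. Regard $\eta\times\lambda$ as a measure on $\Omega\times(\Omega\times[0,1])$. Its conditional measure given $x$ is $\eta_x\times\lambda$, and its conditional measure given $(y,t)$ is $\eta^y$. So it is doubly diffuse. By Lemma~\ref{matching}, $R_0\times[0,1]$ contains the graph of a nonsingular isomorphism from a set $E_1\subseteq\Omega$ of positive measure onto a set $E_2\subseteq\Omega\times[0,1]$. By Lemma~\ref{lift}, with $\Sigma_1$ a point, there is an isomorphism of $\Q E_1$ onto $(\Q\tensor\A)E_2$ which carries $\P E_1$ onto $(\P\otimes I)E_2$. The identity is absorbing for $\P\otimes I\subseteq\Q\tensor\A$, and so is $E_2$, by Lemma~\ref{largest}. Therefore $E_1$ is absorbing for $\P\subseteq\Q$. This contradicts tameness and proves the claim.

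Since $R$ is symmetric, the claim also applies with the coordinates exchanged. Hence $\gamma$ is concentrated on a Borel set whose horizontal and vertical sections are all countable. By the Lusin--Novikov theorem (\cite{Ke}, 18.10), used once in each direction, such a set is a countable union of graphs of Borel injections. Apply Lemma~\ref{trim} to the restriction of $\gamma$ to each graph.

``$2\Rightarrow1$''. Suppose that $E\neq0$ is absorbing, and let $T$ be the point map of (\ref{absorb}). It is an injection from a conull subset of $E\times[0,1]$ into $E$. By Lemma~\ref{lift}, the distribution of $(x,T(x,t))$ is a coupling. By 2, for almost every $x\in E$ the map $t\mapsto T(x,t)$ takes only countably many values outside a null set. This contradicts injectivity.
\end{proof}

\section{Normalizing groupoids in tensor products of von Neumann algebras}

\subsection{The tensor product formula}

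\begin{Theorem}\label{main}
Let $\N_i\subseteq\M_i$, $i=1,2$, be inclusions of separable von Neumann algebras, and suppose that $\N_1'\cap\M_1\subseteq\N_1$. Then $\Gc(\N_i)=\Sc(\N_i)\cap\{D_{\N_i}\}'$ for $i=1,2$, and
\[
\Gc(\N_1\tensor\N_2)=\big(\Sc(\N_1)\tensor\Sc(\N_2)\big)\cap\{D_{\N_1}\otimes D_{\N_2}\}'.
\]
The identity $(\ref{formula})$ holds if and only if at least one of the two inclusions is tame, or $\Sc(\N_i)=\Gc(\N_i)$ for both $i$.
\end{Theorem}

We give the applications before the proof.

\begin{Corollary}\label{universal}
Let $\N_1\subseteq\M_1$ be separable with $\N_1'\cap\M_1\subseteq\N_1$. The following conditions are equivalent.
\begin{enumerate}
\item $\N_1\subseteq\M_1$ is tame;
\item $(\ref{formula})$ holds for every separable inclusion $\N_2\subseteq\M_2$;
\item $(\ref{formula})$ holds for $\N_2=\mathbb C\oplus\A$ and $\M_2=\B(\mathbb C\oplus L^2[0,1])$.
\end{enumerate}
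They are satisfied if there is a normal conditional expectation of $\M_1$ onto $\N_1$.
\end{Corollary}
\begin{proof}
Theorem~\ref{main} gives ``$1\Rightarrow2$'', and 3 is a special case of 2. For the inclusion in 3 we have $C_{\N_2}=0\oplus I$, so it is not tame and $\Gc(\N_2)\neq\M_2$. On the other hand $\N_2\tensor\A$ is a diffuse MASA of a separable type I factor, hence regular, so $\Sc(\N_2)=\M_2$. Thus Theorem~\ref{main} gives ``$3\Rightarrow1$''. The last assertion follows from Proposition~\ref{examples}.
\end{proof}

\begin{Corollary}\label{cs}
Let $\M_1,\M_2$ be separable and let $\N_1$ be completely singular in $\M_1$. Then $\Gc(\N_1\tensor\N_2)=\N_1\tensor\Gc(\N_2)$ for every $\N_2\subseteq\M_2$. In particular, if $\N_2$ is completely singular in $\M_2$, then $\N_1\tensor\N_2$ is completely singular in $\M_1\tensor\M_2$.
\end{Corollary}
\begin{proof}
Unitary operators in $\N_1'\cap\M_1$ normalize $\N_1$, so $\N_1'\cap\M_1\subseteq\N_1$. Now combine Propositions~\ref{galois} and~\ref{examples} with Corollary~\ref{universal}.
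\end{proof}

For abelian $\N$ one has $\Gc(\N)=\NN_\M(\N)''$ (\cite{Fa}, Lemma 2.2). This yields the following extension of the tensor product theorems of~\cite{SSWW,Ch}.

\begin{Corollary}
Let $\N_i$ be a MASA of a separable von Neumann algebra $\M_i$, $i=1,2$. If $\N_1$ is singular, or is the range of a normal conditional expectation, then
\[
\NN_{\M_1\tensor\M_2}(\N_1\tensor\N_2)''=\NN_{\M_1}(\N_1)''\tensor\NN_{\M_2}(\N_2)''.
\]
In particular, a tensor product of two singular MASAs of separable von Neumann algebras is singular.
\end{Corollary}

\begin{Corollary}\label{infinite}
For $i\in\mathbb N$, let $\N_i\subseteq\M_i$ be a tame inclusion on a separable Hilbert space $\H_i$, with $\N_i'\cap\M_i\subseteq\N_i$. Form infinite tensor products with respect to any unit vectors $\xi_i\in\H_i$. Then $\Gc(\bigotimes_i\N_i)=\bigotimes_i\Gc(\N_i)$ in $\bigotimes_i\M_i$. In particular, if every $\N_i$ is completely singular in $\M_i$, then $\bigotimes_i\N_i$ is completely singular in $\bigotimes_i\M_i$.
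\end{Corollary}
\begin{proof}
The inclusion $\supseteq$ is clear. Let $Y\in\Gc(\bigotimes_i\N_i)$. Apply Corollary~\ref{universal} to the $i$th inclusion and the tensor product of all the others. It shows that $Y$ commutes with $\Gc(\N_i)'$ acting in the $i$th position. Let $Y_n$ be the compression of $Y$ to $\H_1\otimes\cdots\otimes\H_n$, embedded by means of $\xi_{n+1}\otimes\xi_{n+2}\otimes\cdots$. Then $Y_n$ commutes with $\Gc(\N_i)'$ for $i\leq n$, so $Y_n\in\Gc(\N_1)\tensor\cdots\tensor\Gc(\N_n)$ by Tomita's commutation theorem. Finally $Y_n\otimes I\to Y$ weakly.
\end{proof}

\begin{Remark}\emph{The hypothesis $\N_1'\cap\M_1\subseteq\N_1$ cannot be omitted from Theorem~\ref{main}. In Example 1.1 of~\cite{FSWW}, (\ref{formula}) fails for two finite dimensional, hence tame, inclusions.}
\end{Remark}

\subsection{Proof of the formula}

\begin{Lemma}\label{GS}
For every separable inclusion $\N\subseteq\M$, we have $\Gc(\N)=\Sc(\N)\cap\{D_\N\}'$.
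\end{Lemma}
\begin{proof}
By Lemma~\ref{Cprop}, $C_\N$ and $D_\N$ are central in both algebras. By (\ref{corner}) for $\Gc$ and for $\Sc$, it is enough to prove $\Gc=\Sc$ for the two inclusions obtained by cutting with these projections. For $C_\N$ this is part 3 of Lemma~\ref{Cprop}. So we may assume that $\N\subseteq\M$ is tame.

We use the notation of section 3.1. Let $Y\in\Fix(\Q/\P)=\Gc(\N)'$ and $\theta\in\Aut(\Q\tensor\A\,/\,\P\otimes I)$. By (\ref{Sfix}), we have to show that $\theta(Y\otimes I)=Y\otimes I$. Write $\theta$ in the form (\ref{field}) over $\Omega\times[0,1]$, and let $g(x,t)$ be the $\Omega$-coordinate of $T(x,t)$. By Lemma~\ref{lift} and Theorem~\ref{char}, there are nonsingular isomorphisms $\phi_k$, $k\in\mathbb N$, between Borel subsets of $\Omega$ and a conull Borel set $W\subseteq\Omega\times[0,1]$ with the following property. For $(x,t)\in W$, the operator $u(x,t)$ is an arrow from $x$ to $g(x,t)$, and $g(x,t)=\phi_k(x)$ for some $k$.

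Fix $t$ and $k$. Let $E_{k,t}$ be the set of $x$ in the domain of $\phi_k$ such that $(x,t)\in W$ and $g(x,t)=\phi_k(x)$. The restrictions of $\phi_k$ and $u(\cdot,t)$ to $E_{k,t}$ define, by (\ref{field}), a partial automorphism of $\Q$ over $\P$. For a fixed Borel field representing $Y$, Lemma~\ref{partial} gives
\[
u(x,t)Y(x)u(x,t)^*=Y(g(x,t))
\]
for almost all $x\in E_{k,t}$. The pairs $(x,t)\in W$ satisfying this equation form a Borel set. Taking the union over $k$ and using Fubini's theorem, we see that this set is conull. The left-hand side is the value of $\theta(Y\otimes I)$ at $T(x,t)$, and the right-hand side is the value of $Y\otimes I$ there.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{main}. Put $\P_i=\M_i'$, $\Q_i=\N_i'$, $\P=\P_1\tensor\P_2$ and $\Q=\Q_1\tensor\Q_2$. Let $\Z_i=L^\infty(\Omega_i,\mu_i)$ be the center of $\Q_i$, and abbreviate $\Sc(\N_i)$, $C_{\N_i}$, $D_{\N_i}$ to $\Sc_i$, $C_i$, $D_i$. The hypothesis says that $\P_1'\cap\Q_1=\Z_1$. By the commutation theorem,
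\begin{equation}\label{relcom}
(\P_1\otimes I)'\cap\Q=\Z_1\tensor\Q_2,\qquad(\Z_1\tensor\Q_2)'\cap\Q=\Q_1\tensor\Z_2.
\end{equation}

\begin{Lemma}\label{Stensor}
$\Sc(\N_1\tensor\N_2)=\Sc_1\tensor\Sc_2$.
\end{Lemma}
\begin{proof}
The inclusion $\supseteq$ is clear from (\ref{defS}). Let $\theta\in\Aut(\Q\tensor\A\,/\,\P\otimes I)$. By (\ref{relcom}), $\theta$ restricts to automorphisms of $\Z_1\tensor\Q_2\tensor\A$ and of $\Q_1\tensor\Z_2\tensor\A$, which fix $\P_2$ and $\P_1$ respectively. The abelian algebras $\Z_i\tensor\A$ are separable and diffuse, hence isomorphic to $\A$. By (\ref{Sfix}), $\theta$ fixes $I\otimes\Sc_2'\otimes I$ and $\Sc_1'\otimes I\otimes I$ pointwise. Using (\ref{Sfix}) once more, we get $\Sc_1'\tensor\Sc_2'\subseteq\Sc(\N_1\tensor\N_2)'$.
\end{proof}

\begin{Lemma}\label{Dtensor}
$D_{\N_1\tensor\N_2}=D_1\otimes D_2$.
\end{Lemma}
\begin{proof}
It follows from the definition that $C_1\otimes I$ and $I\otimes C_2$ are absorbing for $\P\subseteq\Q$. It remains to show that no non-zero absorbing projection lies under $D_1\otimes D_2$. Cutting the $i$th inclusion by $D_i$ preserves our hypotheses, so we may assume that both inclusions are tame.

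Suppose that $E\subseteq\Omega_1\times\Omega_2$ is absorbing and has positive measure. Take $\theta:\Q E\tensor\A\to\Q E$ as in (\ref{absorb}), and write its point map as
\[
T(x_1,x_2,t)=(g_1(x_1,x_2,t),\,g_2(x_1,x_2,t)).
\]
Since $E$ is central in $\Q$, the identities (\ref{relcom}) remain true after cutting by $E$. Hence $\theta$ restricts to isomorphisms
\[
(\Z_1\tensor\Q_2)E\tensor\A\to(\Z_1\tensor\Q_2)E,\qquad(\Q_1\tensor\Z_2)E\tensor\A\to(\Q_1\tensor\Z_2)E.
\]
These algebras have the same centers as $\Q E\tensor\A$ and $\Q E$, so both restrictions have point map $T$. Apply Lemma~\ref{lift} to the first restriction for $\P_2\subseteq\Q_2$, and to the second for $\P_1\subseteq\Q_1$. It shows that, for $i=1,2$, the distribution of $(x_i,g_i(x_1,x_2,t))$ is a coupling for the $i$th inclusion. By Theorem~\ref{char} there are partially defined maps $\phi_k$ on $\Omega_1$ and $\psi_l$ on $\Omega_2$ such that
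\[
T(x_1,x_2,t)\in\{(\phi_k(x_1),\psi_l(x_2)):\ k,l\in\mathbb N\}
\]
almost everywhere. So for almost every $(x_1,x_2)\in E$, the map $t\mapsto T(x_1,x_2,t)$ takes only countably many values outside a null set. This contradicts the injectivity of $T$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
The formulas for $\Gc(\N_i)$ and $\Gc(\N_1\tensor\N_2)$ follow from Lemmas~\ref{GS}, \ref{Stensor} and~\ref{Dtensor}. They show that $\Gc(\N_1)\tensor\Gc(\N_2)$ is the block diagonal part of $\Sc_1\tensor\Sc_2$ with respect to the projections
\[
C_1\otimes C_2,\quad C_1\otimes D_2,\quad D_1\otimes C_2,\quad D_1\otimes D_2.
\]
The algebra $\Gc(\N_1\tensor\N_2)$ is obtained from it by adding the off-diagonal blocks between the first three projections. Up to adjoints, these are the weakly closed spans of
\[
C_1\Sc_1C_1\otimes C_2\Sc_2D_2,\qquad C_1\Sc_1D_1\otimes C_2\Sc_2C_2,\qquad C_1\Sc_1D_1\otimes D_2\Sc_2C_2.
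\]
Thus (\ref{formula}) holds exactly when all three vanish. They do if $C_1=0$ or $C_2=0$. If $C_1$ and $C_2$ are both non-zero, they vanish if and only if $C_i\Sc_iD_i=0$ for both $i$, that is, $\Sc_i=\Gc(\N_i)$ for both $i$.
\end{proof}

\section{On complete singularity in nonseparable von Neumann algebras}

The trivial inclusion $\A\subseteq\A$ is completely singular. So the next theorem answers Fang's question in the negative for general von Neumann algebras. It also shows that the separability of $\M$ cannot be dropped from Lemma 4.1 or Theorem 4.3 of~\cite{Fa}.

\begin{Theorem}\label{counter}
There are a type ${\rm II}_\infty$ factor $\M$ and a completely singular type ${\rm II}_1$ subfactor $\N$ of $\M$ such that $\N\tensor\A$ is not singular in $\M\tensor\A$.
\end{Theorem}

Let $G$ be the additive group of measurable functions $[0,1]\to\mathbb Z$ modulo equality almost everywhere, regarded as a discrete group. We will arrange that an element of $\Aut(\N'/\M')$ is determined by a homomorphism $G\to\mathbb Z$. There is no non-zero homomorphism of this kind, but after tensoring with $\A$ one can use evaluation at a random point of $[0,1]$ instead. The following lemma is a variant of a classical argument of Specker~\cite{Sp}.

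\begin{Lemma}\label{specker}
Every homomorphism $h:G\to\mathbb Z$ is zero.
\end{Lemma}
\begin{proof}
Suppose that $h(f)\neq0$. By repeated bisection, choose decreasing intervals $J_n$ of length $2^{-n}$ such that $f_n=f1_{J_n}$ satisfies $h(f_n)\neq0$. Put $k_1=1$ and $k_{n+1}=k_n(|h(f_n)|+1)$. For $S\subseteq\mathbb N$, the sum $f_S=\sum_{n\in S}k_nf_n$ has finitely many non-zero terms at all but at most one point, so $f_S\in G$. If $n$ is the least integer belonging to exactly one of $S$ and $S'$, then $f_S-f_{S'}\in\pm k_nf_n+k_{n+1}G$. Hence
\[
h(f_S)-h(f_{S'})\equiv\pm k_nh(f_n)\not\equiv0\pmod{k_{n+1}}.
\]
Thus $S\mapsto h(f_S)$ is an injection of an uncountable set into $\mathbb Z$, which is impossible.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{counter}]
Let $\Lambda=SL_2(\mathbb Z)$ act on $G^2$ in the natural way, and put $\Gamma=G^2\rtimes\Lambda$. Let $L(\mathbb Z^2)$ be the group von Neumann algebra, with canonical unitary operators $W_k$, $k\in\mathbb Z^2$. Let $s\in\Lambda$ act on it by $W_k\mapsto W_{sk}$, and let $G^2$ act trivially. Let $\R$ be the tracial tensor product of copies of $M_2(\mathbb C)$ indexed by $\Gamma$, with the Bernoulli action of $\Gamma$. Denote by $\sigma$ the diagonal action of $\Gamma$ on $\Cc=L(\mathbb Z^2)\tensor\R$, and put
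\[
\P=\Cc\rtimes\Lambda\ \subseteq\ \Q=\Cc\rtimes\Gamma.
\]
We write $U_\gamma$, $\gamma\in\Gamma$, for the canonical unitary operators in $\Q$.

We first check that
\begin{equation}\label{free}
\Cc'\cap\Q=L(\mathbb Z^2).
\end{equation}
If $\sum_\gamma B_\gamma U_\gamma$ commutes with $\Cc$, then $XB_\gamma=B_\gamma\sigma_\gamma(X)$ for all $X\in\Cc$. Fix $\gamma\neq e$. The operator $B_\gamma$ involves only a countable set $J\subseteq\Gamma$ of tensor positions in $\R$. As $\Gamma$ is uncountable, there is $j\in\Gamma$ with $j,\gamma j\notin J$. If $X$ is a unitary operator of trace zero in position $j$, then $XB_\gamma$ and $B_\gamma\sigma_\gamma(X)$ are orthogonal in $L^2(\Cc)$. So $B_\gamma=0$. Since $\R$ is a factor, (\ref{free}) follows.

All non-zero orbits of $\Lambda$ in $\mathbb Z^2$ are infinite, so (\ref{free}) gives $\P'\cap\Q=\mathbb CI$. Thus $\P\subseteq\Q$ is an inclusion of type ${\rm II}_1$ factors, of infinite index. On $L^2(\Q)$, put $\N=\Q'$ and $\M=\P'$. These are factors of types ${\rm II}_1$ and ${\rm II}_\infty$.

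Next we show that $\N$ is completely singular in $\M$. Let $\theta\in\Aut(\Q/\P)$. For $v\in G^2$, the unitary operator $c_v=\theta(U_v)U_v^*$ commutes with $\Cc$, so $c_v\in L(\mathbb Z^2)$. Since $U_v$ commutes with $L(\mathbb Z^2)$ and $\theta(U_s)=U_s$ for $s\in\Lambda$,
\begin{equation}\label{cocycle}
c_{v+v'}=c_vc_{v'},\qquad c_{sv}=\sigma_s(c_v).
\end{equation}
Let $f\in G$. The matrix $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ fixes $(f,0)$, and its orbits in $\mathbb Z^2$ outside $\mathbb Z\times\{0\}$ are infinite. So $c_{(f,0)}$ has a Fourier series of the form $\sum_na_nW_{(n,0)}$. Applying elements of $\Lambda$ that send $(1,0)$ to $(0,1)$ and to $(1,1)$, we get
\[
c_{(0,f)}=\sum_na_nW_{(0,n)},\qquad c_{(f,f)}=\sum_na_nW_{(n,n)}.
\]
Comparing coefficients in $c_{(f,0)}c_{(0,f)}=c_{(f,f)}$ gives $a_ma_n=0$ for $m\neq n$, and $a_n^2=a_n$. Therefore $c_{(f,0)}=W_{(h(f),0)}$ and $c_{(0,f)}=W_{(0,h(f))}$ for an integer $h(f)$. By (\ref{cocycle}), $h$ is a homomorphism, so $h=0$ by Lemma~\ref{specker}. Hence $c_v=I$ for all $v$, and $\theta=id$. By Proposition~\ref{galois}, $\N$ is completely singular in $\M$.

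Finally, regard $v\in G^2$ as a function $[0,1]\to\mathbb Z^2$, and put
\[
\tilde c_v=\sum_{k\in\mathbb Z^2}W_k\otimes1_{\{v=k\}}\in L(\mathbb Z^2)\tensor\A.
\]
These unitary operators are central in $\Cc\tensor\A$ and satisfy (\ref{cocycle}) for the action $\sigma\otimes id$. So $(v,s)\mapsto\tilde c_v$ is a $1$-cocycle of $\Gamma$. It defines a trace preserving automorphism $\Theta$ of $\Q\tensor\A=(\Cc\tensor\A)\rtimes\Gamma$ by
\[
\Theta(BU_{(v,s)})=B\tilde c_vU_{(v,s)},\qquad B\in\Cc\tensor\A.
\]
This automorphism fixes $\P\tensor\A$ pointwise and is not the identity. Let $U$ be the unitary operator that it induces on $L^2(\Q)\otimes L^2[0,1]$. Then $U\in(\P\tensor\A)'=\M\tensor\A$, and $U$ normalizes $(\Q\tensor\A)'=\N\tensor\A$. Since $\Theta\neq id$, $U$ does not belong to $\N\tensor\A$.
\end{proof}

\end{document}
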